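\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathrm{i}}
\newcommand{\ddb}{\I\partial\bar\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\bE}{\mathbf E}
\newcommand{\bJ}{\mathbf J}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cotJ}{T^*\!\mathscr J}
\newcommand{\MA}{\operatorname{MA}}
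\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dlog}{\mathrm d\log}
\newcommand{\NA}{\mathrm{NA}}

\title{A Hitchin--Kobayashi correspondence for the HcscK equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The HcscK equations arise from the hyperk\"ahler extension of the Fujiki--Donaldson reduction, and are the analogue of Hitchin's equations for the scalar curvature. We prove a variational Hitchin--Kobayashi correspondence for them, in every dimension and without symmetry assumptions. We first show that complexified orbits are given by symmetric differentials which are holomorphic on a twisted cotangent bundle. For the algebraic ones we define uniform K-stability, by adding a Higgs term to the log discrepancy. An irreducible solution is unique and implies stability. Conversely, stability is equivalent to the existence of a nonempty compact set of weak solutions, defined as minimisers of a convex extension of the HK-energy. We give examples of smooth solutions on K-unstable surfaces.
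\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a compact connected K\"ahler manifold $(M,\omega_0)$ of dimension $n$. By the work of Fujiki \cite{Fu} and Donaldson \cite{D1}, the constant scalar curvature (cscK) equation
\[
s(g)=\hat s
\]
is a moment map equation for the action of the Hamiltonian group on the space $\mathscr J$ of compatible almost complex structures, just as the Hermitian Yang--Mills equation is one for the gauge group. Over a curve, passing to the cotangent bundle turns the latter into Hitchin's equations \cite{Hi}. The basic theorem about these is that a Higgs bundle carries an irreducible solution precisely when it is stable, and that the solution is then unique.

The same passage was made for the cscK equation by Donaldson \cite{D3} on curves, and by Scarpa and Stoppa \cite{SS1} in every dimension, using the hyperk\"ahler metrics of Biquard and Gauduchon \cite{BG}. The unknowns of the resulting \emph{HcscK equations} are a K\"ahler metric $g$ and a symmetric $(2,0)$-tensor $q$ whose singular values $\lambda_1,\dots,\lambda_n$ with respect to $g$ are less than $1$. In terms of the Biquard--Gauduchon function
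\begin{equation}\label{eq:BG}
\rho=\sum_{i=1}^n r(\lambda_i),\qquad r(\lambda)=1-\sqrt{1-\lambda^2}+\log\frac{1+\sqrt{1-\lambda^2}}2,
\end{equation}
and of $\nabla^a=g^{a\bar b}\nabla_{\bar b}$, they read
\begin{equation}\label{eq:HcscK}
\begin{aligned}
s(g)-\hat s&=\nabla_a\nabla^a\rho+\nabla_a\nabla_{\bar b}\frac{\partial\rho}{\partial g_{a\bar b}}-2\re\nabla_a\Big(\frac{\partial\rho}{\partial q_{bc}}\nabla^aq_{bc}\Big),\\
\nabla^a\nabla^bq_{ab}&=0 .
\end{aligned}
\end{equation}

An analogue of Hitchin's theorem for \eqref{eq:HcscK} has been missing. The first difficulty is to say which holomorphic object stays fixed while $g$ moves in its K\"ahler class. This problem of complexification is singled out as the main open question in \cite{Sc1}. For torus-invariant data on toric manifolds and abelian varieties, Scarpa and Stoppa \cite{SS2} bypass it with symplectic coordinates. There they introduce the HK-energy, and obtain results on convexity, uniqueness, existence and toric K-stability. Scarpa \cite{Sc2} studies a complexification in which the Higgs term is a Beltrami differential in a fixed deformation class, and conjectures a stability criterion for it. Here the Higgs term is transported as a cotangent vector (see Remark \ref{rem:sign}), so our criterion is a different one.

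We now describe our results. Let $\pi\colon Z\to M$ be the twisted cotangent bundle of $[\omega_0]$. This is a holomorphic affine bundle, with local coordinates $(z,p)$, on which each element $\varphi$ of the space $\cH$ of K\"ahler potentials defines a smooth section $p_\varphi$ (\S\ref{sec:Z}).

\begin{theorem}\label{thm:orbits}
A smooth family $(q_\varphi)_{\varphi\in\cH}$ of symmetric $(2,0)$-tensors describes a complexified orbit in $\cotJ$ if and only if
\[
q_\varphi=Q(p_\varphi)
\]
for a holomorphic section $Q$ of $\pi^*S^2\Omega^1_M$ over $Z$. The second equation in \eqref{eq:HcscK} then holds for one $\varphi$ if and only if it holds for all, if and only if
\begin{equation}\label{eq:complex}
\frac{\partial^2Q_{ab}}{\partial p_a\partial p_b}=0 .
\end{equation}
\end{theorem}

This is proved in Section \ref{sec:complexified}. We call $Q$ a \emph{Higgs field} if it satisfies \eqref{eq:complex} and is polynomial on the fibres of $Z$. The tensors $q_\varphi$ are then nearly holomorphic in the sense of Shimura \cite{Sh}. Higgs fields of degree zero are the holomorphic symmetric differentials, which on a curve are the data used by Donaldson. On a toric manifold with moment coordinates $y$, any tensor $z^w\xi^{ab}(y)\,\dlog z_a\,\dlog z_b$ is a Higgs field, provided the polynomials $\xi^{ab}$ vanish to high enough order on the facets and $\partial_a\partial_b\xi^{ab}=0$. The case $w=0$ belongs to the setting of \cite{SS2}.

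A \emph{solution} for $Q$ is a potential $\varphi\in\cH$ such that $(g_\varphi,q_\varphi)$ has all $\lambda_i<1$ and solves \eqref{eq:HcscK}. It is \emph{irreducible} if no nonzero Hamiltonian Killing field preserves $q_\varphi$. Solutions are the critical points of the HK-energy
\[
\cM_Q(\varphi)=\cM(\varphi)+\int_M\rho\,\MA(\varphi),
\]
where $\cM$ is the K-energy and $\MA(\varphi)$ is the normalised volume form. This functional is only defined where all $\lambda_i<1$, a set which geodesics need not preserve. In \S\ref{sec:extension} we exhaust this set by open subsets $\cH_R$, $1<R\le\infty$, and we extend $\cM_Q$ from $\cH_R$ to $\cH$ by an explicit formula. We denote the extension by $\cM_{Q,R}$, and extend it further, by lower semicontinuity, to the finite energy space $\cE^1$. A \emph{weak solution} (at level $R$) is a minimiser of $\cM_{Q,R}$ on $\cE^1/\mathbb R$.

\begin{theorem}\label{thm:convex}
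Let $Q$ be a Higgs field on a compact K\"ahler manifold, and let $1<R\le\infty$. Then $\cM_{Q,R}$ is convex along finite energy geodesics. A potential in $\cH_R$ is a solution if and only if it is a weak solution. If $\cH_R$ contains an irreducible solution, then this is the only weak solution and $\cM_{Q,R}$ is coercive. In particular an irreducible solution is the only solution for $Q$, up to constants.
\end{theorem}

The proof occupies Section \ref{sec:convex}. For $Q=0$ these statements are due to Berman--Berndtsson \cite{BB} and Berman--Darvas--Lu \cite{BDL1,BDL2}.

Suppose now that $[\omega_0]=2\pi c_1(L)$. In \S\ref{sec:AQ} we define algebraically a function $A_Q$ on the valuations of $\mathbb C(M)$. It dominates the log discrepancy $A$, and equals it when $Q=0$. Let $(\mathscr X,\mathscr L)$ be a normal ample test configuration for $(M,L)$, with central fibre $\sum m_DD$, and let $v_D$ be the restriction of $m_D^{-1}\operatorname{ord}_D$ to $\mathbb C(M)$. We set
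\begin{equation}\label{eq:MNA}
\cM_Q^{\NA}(\mathscr X,\mathscr L)=\cM^{\NA}(\mathscr X,\mathscr L)+\sum_D\frac{m_D\,(\mathscr L^n\cdot D)}{L^n}\,(A_Q-A)(v_D).
\end{equation}
Here $\cM^{\NA}$ is the non-Archimedean K-energy of \cite{BHJ1}, which is the Donaldson--Futaki invariant if the central fibre is reduced. We call $(M,L,Q)$ \emph{uniformly K-stable} if $\cM_Q^{\NA}\ge\delta\,\bJ^{\NA}$ on all such test configurations, for some $\delta>0$, where $\bJ^{\NA}$ is the usual norm. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $Q$ be a Higgs field on a polarised manifold $(M,L)$, and let $1<R<\infty$. The following are equivalent:
\begin{enumerate}
\item[(i)] $(M,L,Q)$ is uniformly K-stable;
\item[(ii)] $\cM_{Q,R}$ is coercive;
\item[(iii)] the set of weak solutions at level $R$ is nonempty and compact.
\end{enumerate}
These conditions hold whenever the HcscK equations have an irreducible solution for $Q$. If they have any solution for $Q$, then $\cM_Q^{\NA}\ge0$.
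\end{theorem}

The proof, in Section \ref{sec:stability}, follows the variational scheme of Berman--Boucksom--Jonsson \cite{BBJ} and Li \cite{Li}, and its last step uses Trusiani's recent regularisation theorem \cite{Tr}. The new point is the asymptotic behaviour of the Higgs term, which depends on the whole metric and on the gradient of the potential, and not just on the volume form.

The existence half of Theorem \ref{thm:main} is variational, and we prove no regularity for weak solutions. Some weak notion cannot be avoided. On a curve of genus at least two every holomorphic quadratic differential gives a stable pair, but $\int\lambda_1\,\omega$ is independent of the metric, so $\lambda_1<1$ is impossible for a large differential. We do not know whether (i) implies (ii) for $R=\infty$, except in degree zero, where $\cM_{Q,R}=\cM_{Q,\infty}$ for large $R$. In that degree the Higgs field never stabilises the manifold.

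\begin{corollary}\label{cor:holo}
If the HcscK equations on a compact K\"ahler manifold have an irreducible solution with $q$ holomorphic, then the K\"ahler class contains a cscK metric.
\end{corollary}

Higgs fields of positive degree can stabilise. We show this in Section \ref{sec:ruled} for the surfaces studied in \cite{SS1}. The solutions found there require small fibres, and their Higgs term is not compatible with the metric.

\begin{theorem}\label{thm:ruled}
Let $\Sigma$ be a compact curve of genus at least two. Every K\"ahler class on $\mathbb P(\mathcal O\oplus T\Sigma)$ has nonzero Futaki invariant, and admits a Higgs field with an irreducible solution.
\end{theorem}

\medskip
The plan of the paper is this. Section \ref{sec:prelim} collects background material, and Section \ref{sec:complexified} describes the complexified orbits and the equations along them. Convexity and uniqueness are proved in Section \ref{sec:convex}, and the correspondence with stability in Section \ref{sec:stability}. Section \ref{sec:ruled} treats the ruled surfaces.

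\section{Preliminary results}\label{sec:prelim}

\subsection{Notation and conventions}

We write $\omega=\I g_{a\bar b}\,\mathrm dz^a\wedge\mathrm d\bar z^b$ and $s(g)=-g^{a\bar b}\partial_a\partial_{\bar b}\log\det g$, summing over repeated indices. For $\varphi\in\cH$ put
\[
\omega_\varphi=\omega_0+\ddb\varphi,\qquad \MA(\varphi)=V^{-1}\omega_\varphi^n,\qquad F_\varphi=\log(\omega_\varphi^n/\omega_0^n),
\]
where $V=\int\omega_0^n$. Let $\bE$ and $\bE_{\Ric}$ be the primitives, vanishing at $0$, of $\MA(\varphi)$ and $nV^{-1}\Ric(\omega_0)\wedge\omega_\varphi^{n-1}$. The K-energy is
\[
\cM=\Ent+\cP,\qquad \Ent(\varphi)=\int F_\varphi\MA(\varphi),\qquad \cP=\hat s\,\bE-\bE_{\Ric}.
\]
A functional is \emph{coercive} if it is at least $\delta\bJ-C$ for some $\delta>0$, where $\bJ(\varphi)=\int\varphi\MA(0)-\bE(\varphi)$.

\subsection{Finite energy potentials}\label{sec:E1}

We use the following facts from \cite{Da,DR,BBEGZ,BDL1}. The space $(\cE^1,d_1)$ is the completion of $\cH$, and $d_1$-convergence implies $L^1$-convergence. If $u\ge u'$ then $d_1(u,u')=\bE(u)-\bE(u')$. The functionals $\bE,\bJ,\cP$ extend continuously and grow at most linearly in $d_1$. We identify $\cE^1/\mathbb R$ with $\cE^1_0=\{\bE=0\}$, on which $\bJ\ge C^{-1}d_1(0,\cdot)-C$. The entropy is lower semicontinuous, and a bounded set with bounded entropy is relatively compact. Finite energy geodesics depend continuously on their endpoints and are pointwise convex in time, and $\bE$ is affine along them.

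Given $\varphi_0,\varphi_1\in\cH$, let $Y=M\times[0,1]\times S^1$, with complex coordinate $w$ on the annulus and $t=\re w$. By \cite{Ch,Bl}, for $0<\varepsilon\le1$ there is a smooth path $\varphi^\varepsilon_t$ in $\cH$ from $\varphi_0$ to $\varphi_1$ such that the corresponding function $\Phi$ on $Y$ satisfies
\begin{equation}\label{eq:epsgeo}
\Omega:=\omega_0+\ddb\Phi>0,\qquad \Omega^{n+1}=\varepsilon\,\omega_0^n\wedge\I\,\mathrm dw\wedge\mathrm d\bar w .
\end{equation}
Moreover $\Phi$, $\mathrm d\Phi$ and $\ddb\Phi$ are bounded independently of $\varepsilon$, and $\varphi^\varepsilon_t$ converges in $C^1(Y)$ and in $d_1$ to the geodesic $\varphi_t$. The latter satisfies
\begin{equation}\label{eq:speed}
\int|\dot\varphi_0|\MA(\varphi_0)=d_1(\varphi_0,\varphi_1),\qquad \int\dot\varphi_0\MA(\varphi_0)=\bE(\varphi_1)-\bE(\varphi_0).
\end{equation}

\subsection{The twisted cotangent bundle}\label{sec:Z}

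Cover $M$ by charts $U_i$ on which $\omega_0=\ddb\phi_i$. The bundle $Z$ is obtained by gluing the $T^*U_i$ through the holomorphic translations $p\mapsto p+\partial(\phi_j-\phi_i)$. The forms $\partial(\phi_i+\varphi)$ then define a section $p_\varphi$. This way of viewing K\"ahler potentials goes back to Semmes \cite{Se} and Donaldson \cite{D2}.

Since $\partial_{\bar b}(p_\varphi)_a=g_{a\bar b}$, the graph of $p_\varphi$ is totally real of maximal dimension. So a holomorphic tensor $Q$ on $Z$ is determined by $Q(p_\varphi)$. We also have
\begin{equation}\label{eq:CR}
\nabla^a\big(Q(p_\varphi)\big)=\frac{\partial Q}{\partial p_a}(p_\varphi).
\end{equation}

\subsection{The hyperk\"ahler reduction}\label{sec:HK}

Fix a K\"ahler form $\omega$. After lowering an index, a point of $\cotJ$ is a pair $(J,q)$ with $q$ a section of $S^2\Lambda^{1,0}_J$. The complex structure of $\mathscr J$ is $\dot J\mapsto J\dot J$, and $\Lambda^{1,0}_J$ depends holomorphically on $J$. So the complex structure of $\cotJ$ is
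\begin{equation}\label{eq:I}
\bm I(\dot J,\dot q)=(J\dot J,\I\dot q),
\end{equation}
where $q$ is differentiated as a complex $2$-tensor. A function $f$ has Hamiltonian field $X_f$, given by $\mathrm df=-\omega(X_f,\cdot)$, and acts by $\hat f=(\cL_{X_f}J,\cL_{X_f}q)$.

By \cite[Theorems 1.1 and 1.2]{SS1}, the set where all $\lambda_i<1$ carries an invariant hyperk\"ahler metric, the integral over $M$ of the Biquard--Gauduchon metric. For integrable $J$, the complex moment map is a constant multiple of $\nabla^a\nabla^bq_{ab}$, and the real one is
\begin{equation}\label{eq:mm}
\mathfrak m(f)=\frac1V\int_M\big(2(s-\hat s)f-\mathrm d\rho(\bm I\hat f)\big)\,\omega^n .
\end{equation}
For the expression \eqref{eq:BG} of $\rho$ in arbitrary dimension see \cite[Section 1]{Sc2}. The moment map property implies that the derivative of $\mathfrak m(f)$ in the direction $\bm I\hat f$ is $-\|\hat f\|^2$, up to a positive constant.

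\begin{remark}\label{rem:sign}
The structure \eqref{eq:I} is the one for which the canonical symplectic form has type $(2,0)$, as the hyperk\"ahler condition requires. The coordinate formula printed in \cite[\S2.2]{SS1} and used in \cite{Sc2} acts on the fibres by $-\I$, which accounts for the different transport law in \cite{Sc2}. On a curve \eqref{eq:HcscK} is exactly the system given by \cite[Theorem 1.3]{SS1}, with $q$ equal to the quadratic differential $\tau$ of that paper.
\end{remark}

\section{The complexified equations}\label{sec:complexified}

In this Section we prove Theorem \ref{thm:orbits}, and then describe the real moment map along a complexified orbit.

\subsection{Complexified orbits}

With our conventions $X_f^{0,1}=-\I g^{a\bar b}f_a\partial_{\bar b}$ and $\cL_{JX_f}\omega=-2\,\ddb f$. Given a path $\varphi_t$ in $\cH$, let $\gamma_t$ be the isotopy generated by $\frac12JX_{\dot\varphi_t}$, so that $\gamma_t^*\omega_{\varphi_t}$ is constant. Let $(q_\varphi)$ be a family of tensors which is smooth along finite-dimensional families of potentials. As in \cite{D1}, we say that it \emph{describes a complexified orbit} if for every path the curve $\gamma_t^*(J,q_{\varphi_t})$ has velocity $\frac12\bm I\hat f$, with $f=\gamma_t^*\dot\varphi_t$.

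\begin{proof}[Proof of Theorem \ref{thm:orbits}]
Before pulling back, the velocity is $(\frac12\cL_{JX}J,\frac12\cL_{JX}q+\dot q)$, where $X=X_{\dot\varphi}$. Integrability gives $\cL_{JX}J=J\cL_XJ$, while
\[
\I\cL_Xq-\cL_{JX}q=2\I\,\cL_{X^{0,1}}q=2\dot\varphi_a\nabla^aq .
\]
So by \eqref{eq:I} the family describes a complexified orbit if and only if
\begin{equation}\label{eq:transport}
\dot q=\dot\varphi_a\nabla^aq
\end{equation}
along every path. By \eqref{eq:CR} this holds for $q_\varphi=Q(p_\varphi)$.

Conversely, assume \eqref{eq:transport}. We first note that the graphs of the $p_\varphi$ cover $Z$. Take coordinates centred at $x\in M$ and a cut-off function $\chi$. For a fixed small $c>0$, the functions $c\chi\log(|z-\zeta|^2+|\zeta|^2)$ lie in $\cH$ for all small $\zeta\ne0$. So the convex set $\{\partial\varphi(x):\varphi\in\cH\}$ contains all the points $-c\bar\zeta/(2|\zeta|^2)$, and hence is the whole cotangent space.

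If $p_\varphi(x)=p_{\varphi'}(x)$, then \eqref{eq:transport} on the segment from $\varphi$ to $\varphi'$ shows that $q_\varphi(x)=q_{\varphi'}(x)$. Thus $q_\varphi=Q(p_\varphi)$ for a section $Q$ over $Z$. This section is smooth: if $f_1,\dots,f_{2n}$ are real coordinates at $x$, then $(x',c)\mapsto p_{\varphi+\sum c_jf_j}(x')$ is a chart of $Z$ near $p_\varphi(x)$. Now \eqref{eq:transport} reads
\[
Q_{p_a}\dot\varphi_a+Q_{\bar p_a}\dot\varphi_{\bar a}=\dot\varphi_ag^{a\bar b}\big(Q_{\bar z^b}+Q_{p_c}g_{c\bar b}+Q_{\bar p_c}\partial_{\bar b}\bar p_c\big).
\]
The right-hand side is complex linear in $\partial\dot\varphi$. Hence $Q_{\bar p}=0$, and then $Q_{\bar z}=0$.

Finally, by \eqref{eq:CR} the function $\nabla^a\nabla^bq_{ab}$ is the restriction of the left-hand side of \eqref{eq:complex} to the graph of $p_\varphi$. A holomorphic function which vanishes on one graph vanishes identically.
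\end{proof}

\subsection{The real moment map}

In this subsection $Q$ need only be holomorphic near the graph of $p_\varphi$, and we assume that all $\lambda_i<1$. The two lemmas are formal consequences of the moment map picture; compare \cite{SS2,Sc2}. Define $G(\varphi)$ by
\[
\mathrm d\cM_Q|_\varphi(f)=\int f\,G(\varphi)\MA(\varphi).
\]

\begin{lemma}
We have $\mathrm d\cM_Q(f)=-\frac12\mathfrak m(f)$, and $G(\varphi)=0$ is the first equation in \eqref{eq:HcscK}.
\end{lemma}

\begin{proof}
Pulling back by $\gamma_t$ shows that the derivative of $\int\rho\MA$ in the direction $f$ is $\frac12\int\mathrm d\rho(\bm I\hat f)\MA$. The derivative of $\cM$ is $-\int(s-\hat s)f\MA$, so the first claim follows from \eqref{eq:mm}. For the second, differentiate $\int\rho\MA$ using $\dot g_{a\bar b}=f_{a\bar b}$ and \eqref{eq:transport}, and integrate by parts.
\end{proof}

\begin{lemma}\label{lem:lin}
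The linearisation $\mathbb L$ of $G$ at a solution is a self-adjoint elliptic operator of order four. If the solution is irreducible, the kernel of $\mathbb L$ consists of the constants.
\end{lemma}

\begin{proof}
Being a Hessian at a critical point, $\mathbb L$ is self-adjoint. For the path $\varphi+tf$, the density of $\mathfrak m$ at $\gamma_t^*(J,q_{\varphi+tf})$ is $-2\gamma_t^*G(\varphi+tf)$, whose derivative at $t=0$ is $-2\mathbb Lf$. Hence
\[
\int f\,\mathbb Lf\,\MA(\varphi)=c\,\|\hat f\|^2\ge c'\,\|\cL_{X_f}J\|^2_{L^2}
\]
with $c,c'>0$. The last expression is the quadratic form of a multiple of the Lichnerowicz operator, so the principal symbol of $\mathbb L$ is positive. If $\mathbb Lf=0$ then $\hat f=0$, which means that $X_f$ is a Killing field preserving $q_\varphi$.
\end{proof}

\section{Convexity of the HK-energy}\label{sec:convex}

In this Section we extend the HK-energy to $\cE^1$ and prove Theorem \ref{thm:convex}.

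\subsection{Extending the Biquard--Gauduchon function}\label{sec:extension}

We consider functions of pairs $(p,h)$, where $p\in Z$ and $h$ is a Hermitian metric on $T_{\pi(p)}M$. For a basis $e$ of this space, let $h_e$ be the metric which makes $e$ orthonormal.

\begin{definition}
A continuous function $\varrho(p,h)$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $\Psi(p,h):=\log(\det h/\det g_0)+\varrho(p,h)$ is nondecreasing in $h$;
\item[(b)] $(p,e)\mapsto\varrho(p,h_e)$ is plurisubharmonic on the frame bundle of $\pi^*TM$ over $Z$.
\end{enumerate}
We then set $\cM_\varrho(\varphi)=\int\Psi(p_\varphi,g_\varphi)\MA(\varphi)+\cP(\varphi)=\cM(\varphi)+\int\varrho\MA(\varphi)$.
\end{definition}

Let $\lambda_i$ be the singular values of $Q(p)$ with respect to $h$, and let $\Lambda^kQ$ be the section of $\pi^*(\Omega^k_M\otimes\Omega^k_M)$ given by the $k\times k$ minors, with $\Lambda^0Q=1$. The function $r$ of \eqref{eq:BG} satisfies
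\[
\lambda r'(\lambda)=b(\lambda):=1-\sqrt{1-\lambda^2}.
\]
The essential point is that $\mathrm db$ is a measure of total mass exactly one on $[0,1]$. Writing $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Hermitian norm, define
\begin{gather*}
\rho_\infty=\int_0^1\sum_i\log^+\frac{\lambda_i}x\,\mathrm db(x)=\int_0^1\max_{0\le k\le n}\log\frac{\|\Lambda^kQ\|_h}{x^k}\,\mathrm db(x),\\
N^2=\sum_{k=0}^n\sum_{j\ge0}\big|\partial_p^j\Lambda^kQ\big|^2_h,\qquad \rho_R=\max\{\rho_\infty,\log(N/R)\}.
\end{gather*}
The sum over $j$ is finite because $Q$ is polynomial. Since $\rho_\infty\ge0$, we have $\rho_R=\rho$ on the open set
\[
\mathcal U_R=\{\max_i\lambda_i<1,\ N<R\}.
\]
Let $\cH_R$ be the set of potentials for which $(p_\varphi,g_\varphi)$ takes values in $\mathcal U_R$, and put $\cM_{Q,R}=\cM_{\rho_R}$. Every solution lies in $\cH_R$ for all large $R$.

Note that $0\le\rho_\infty-\sum\log^+\lambda_i\le n$. It follows that
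\begin{equation}\label{eq:rhoN}
|\rho_R-\log N|\le C_R\qquad\text{if }R<\infty .
\end{equation}
If $Q$ has degree zero then $N^2=\prod(1+\lambda_i^2)$, so $\rho_R=\rho_\infty$ for $R\ge2^{n/2}$.

\begin{lemma}\label{lem:adm}
The function $\rho_R$ is a uniform limit of smooth admissible functions. These can be chosen equal to $\rho$ near any given compact subset of $\mathcal U_R$.
\end{lemma}

\begin{proof}
In local coordinates, contraction with $(\partial_1\wedge\dots\wedge\partial_n)^{\otimes2}$ turns $\partial_p^j\Lambda^kQ$ into a section of
\[
S^jTM\otimes\Lambda^{n-k}TM\otimes\Lambda^{n-k}TM,
\]
and multiplies its norm by $\det h$. Norms of contravariant tensors increase with $h$. So $\log\|\Lambda^kQ\|$ and $\log N$ satisfy (a). They satisfy (b) because the components of these tensors in the basis $e$ are holomorphic in $(p,e)$. Both conditions are preserved by adding constants, by maxima and regularised maxima, and by averaging against a probability measure.

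Now replace $b$ by a smooth nondecreasing function which equals $b$ on $[0,1-1/j]$ and $1$ on $[1,\infty)$. This changes $\rho_\infty$ by $O(1/j)$, into the trace of a smooth function of the Hermitian matrix $Q^*Q$. Finally, for $R<\infty$, replace the maximum defining $\rho_R$ by a regularised maximum.
\end{proof}

\subsection{An inequality along approximate geodesics}

Fix a smooth admissible $\varrho$ and a solution of \eqref{eq:epsgeo}. Greek indices refer to $Y$ and Latin ones to $M$, and $\Delta=\Omega^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta}$. The sections $p_{\varphi_t^\varepsilon}$ give a map $p\colon Y\to Z$, which satisfies
\begin{equation}\label{eq:p}
\partial_{\bar\beta}p_a=\Omega_{a\bar\beta},\qquad \Delta p_a=\partial_a\log\det\Omega=\partial_a\log\det g_0 .
\end{equation}
Let $\mathcal V\subset TY$ be the pull-back of $TM$, and let $g$ be the metric induced on it by $\Omega$. The mean curvature of a Hermitian metric $h$ on $\mathcal V$ is the Hermitian form
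\begin{equation}\label{eq:K}
K_h(v,v)=\max_{\tilde v}\big(-\Delta|\tilde v|_h^2\big),
\end{equation}
where $\tilde v$ ranges over the local holomorphic extensions of $v$. The maximum is attained when $\nabla\tilde v$ vanishes at the point.

\begin{lemma}\label{lem:bochner}
Let $h$ be a Hermitian metric on $\mathcal V$. Set locally $\psi=\log\det h+\varrho(p,h)$, and let $\xi=\varrho_{p_a}(p,h)\,\partial_a$, a global section of $\mathcal V$. Then
\[
\Delta\psi\ge-\partial_h\Psi(K_h)+2\re\operatorname{div}_{\omega_0}\xi-2\,\varrho_{p_a\bar p_b}\,g_{a\bar b}.
\]
\end{lemma}

\begin{proof}
Fix a point of $Y$, and a local holomorphic frame $e$ of $\mathcal V$ such that $h-h_e$ vanishes to second order there. At this point $\Delta(h-h_e)=-K_h$. Hence
\[
\Delta\psi=\Delta(\hat\psi\circ u)-\partial_h\Psi(K_h),
\]
where $u=(z,e,p)$ and $\hat\psi=-\log|\det e|^2+\varrho(p,h_e)$ is plurisubharmonic by (b).

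Expand $\Delta(\hat\psi\circ u)$ by the chain rule, and discard the two nonnegative terms containing the Levi form of $\hat\psi$. This gives
\[
\Delta(\hat\psi\circ u)\ge2\re\big(\hat\psi_{AB}\,\Omega^{\alpha\bar\beta}\partial_\alpha u^A\partial_{\bar\beta}u^B+\hat\psi_A\Delta u^A\big).
\]
The components $z$ and $e$ of $u$ are holomorphic. So by \eqref{eq:p} the right-hand side equals
\[
2\re\big(\hat\psi_{Ap_a}\partial_au^A+\xi^a\partial_a\log\det g_0\big).
\]
Since $\xi^a$ and $\hat\psi_{p_a}\circ u$ agree to first order at the point, we have $\partial_a\xi^a=\hat\psi_{Ap_a}\partial_au^A+\varrho_{p_a\bar p_b}g_{a\bar b}$. The claim follows.
\end{proof}

The next proof adapts the truncation of the volume form used for the K-energy in \cite{BB,CLP}. Here the whole metric has to be truncated.

\begin{proposition}\label{prop:convex}
Let $\varrho$ be smooth and admissible, and let $\varphi_0,\varphi_1\in\cH$. Then
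\begin{align}
\limsup_{\varepsilon\to0}\cM_\varrho(\varphi^\varepsilon_t)&\le(1-t)\cM_\varrho(\varphi_0)+t\cM_\varrho(\varphi_1),\label{eq:conv}\\
\cM_\varrho(\varphi_1)&\ge\cM_\varrho(\varphi_0)+\mathrm d\cM_\varrho|_{\varphi_0}(\dot\varphi_0).\label{eq:subslope}
\end{align}
\end{proposition}

\begin{proof}
Choose $B>0$ such that the curvature of $g_0$ is at most $B\,\omega_0\otimes g_0$ in the sense of Griffiths. For $\delta>0$ set
\[
\cM^\delta(\varphi)=\int\Psi\big(p_\varphi,\,g_\varphi+\delta e^{-B\varphi}g_0\big)\MA(\varphi)+\cP(\varphi).
\]
By (a), $\cM^\delta\ge\cM_\varrho$. We apply Lemma \ref{lem:bochner} to $h=g+\delta e^{-B\Phi}g_0$.

The mean curvature of $(TY,\Omega)$ is $\Ric(\Omega)=\Ric(\omega_0)$. By \eqref{eq:K} mean curvature decreases in subbundles, so $K_g\le Cg_0$. Also
\[
K_{e^{-B\Phi}g_0}\le B\,(\tr_\Omega\omega_0+\Delta\Phi)\,e^{-B\Phi}g_0=B(n+1)\,e^{-B\Phi}g_0 .
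\]
By \eqref{eq:K} again $K_h$ is subadditive in $h$, so $K_h\le Cg_0$.

For fixed $\delta$, the bounds recalled in \S\ref{sec:E1} keep $(p,h)$ in a compact set independent of $\varepsilon$, and $g\le Cg_0$. Since $\partial_h\Psi\ge0$, we obtain
\[
\Delta\psi\ge2\re\operatorname{div}_{\omega_0}\xi-C_\delta .
\]
Put $y(t)=\cM^\delta(\varphi_t^\varepsilon)$. As $\ddb\psi=\ddb\Psi-\Ric(\omega_0)$, integration along the fibres gives
\[
\ddb y=\frac1V\int_M\Big(\ddb\psi\wedge\Omega^n+\frac{\hat s}{n+1}\Omega^{n+1}\Big)=\frac1{(n+1)V}\int_M(\Delta\psi+\hat s)\,\Omega^{n+1}.
\]
By \eqref{eq:epsgeo} the divergence term integrates to zero, so $y''\ge-C_\delta\,\varepsilon$.

Letting $\varepsilon\to0$ proves both inequalities for $\cM^\delta$. We then use $\cM_\varrho\le\cM^\delta$ on the left of \eqref{eq:conv}, and let $\delta\to0$. At the fixed smooth potentials $\varphi_0$ and $\varphi_1$, the value of $\cM^\delta$ and the smooth density of its differential converge to those of $\cM_\varrho$.
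\end{proof}

\subsection{Uniqueness and coercivity}

By \eqref{eq:subslope} and \eqref{eq:speed}, each such $\cM_\varrho$ is $d_1$-lower semicontinuous on $\cH$. By Lemma \ref{lem:adm} the same is true of $\cM_{Q,R}$. Therefore
\[
\cM_{Q,R}(u):=\lim_{\varepsilon\to0}\ \inf\{\cM_{Q,R}(\varphi):\varphi\in\cH,\ d_1(\varphi,u)<\varepsilon\}
\]
is a lower semicontinuous extension to $\cE^1$. It dominates $\cM$, since $\rho_R\ge0$. So it is bounded below on bounded sets, and its sublevel sets meet closed balls in compact sets.

The extension is convex along geodesics. Indeed \eqref{eq:conv} passes to uniform limits, which gives the convexity inequality for smooth endpoints. For general endpoints, approximate them by smooth potentials along which $\cM_{Q,R}$ converges, and use lower semicontinuity.

\begin{lemma}\label{lem:ray}
If $\cM_{Q,R}$ is not coercive, then from each $u\in\cE_0^1$ with $\cM_{Q,R}(u)<\infty$ there issues a unit speed geodesic ray in $\cE^1_0$ on which $\cM_{Q,R}\le\cM_{Q,R}(u)$. Consequently $\cM_{Q,R}$ is coercive if and only if the set of weak solutions is nonempty and compact.
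\end{lemma}

\begin{proof}
If coercivity fails, there are $u_j\in\cE_0^1$ with $T_j=d_1(u,u_j)\to\infty$ and $\cM_{Q,R}(u_j)\le T_j/j$. On the unit speed geodesic from $u$ to $u_j$, convexity gives $\cM_{Q,R}\le\cM_{Q,R}(u)+o(1)$ on bounded time intervals. By compactness and the Arzel\`a--Ascoli theorem, a subsequence converges to the required ray. If $u$ is a minimiser, the ray is an unbounded set of minimisers. Conversely, if $\cM_{Q,R}$ is coercive, its sublevel sets in $\cE_0^1$ are compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Convexity was shown above. Let $\nu$ be a smooth probability measure, and put $\mathcal F(u)=\int u\,\mathrm d\nu-\bE(u)$. Since $\varphi_1-\varphi_0\ge\dot\varphi_0$, the functional $\mathcal F$ satisfies \eqref{eq:subslope}, by \eqref{eq:speed}. By Lemma \ref{lem:adm}, so does $\cM_{Q,R}$ when $\varphi_0\in\cH_R$. Hence, for $\theta\ge0$ and $\varphi\in\cH_R$,
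\begin{equation}\label{eq:almostmin}
(\cM_{Q,R}+\theta\mathcal F)(u)\ge(\cM_{Q,R}+\theta\mathcal F)(\varphi)-d_1(\varphi,u)\,\sup_M\Big|G(\varphi)+\theta\Big(\frac{\nu}{\MA(\varphi)}-1\Big)\Big|
\end{equation}
for all $u\in\cH$, and so for all $u\in\cE^1$. Taking $\theta=0$ shows that a solution in $\cH_R$ is a minimiser. Conversely a minimiser in the open set $\cH_R$ is a critical point of $\cM_Q$.

Let $\varphi\in\cH_R$ be an irreducible solution, and let $u$ be a minimiser with $\bE(u)=\bE(\varphi)$. We use the perturbation argument of \cite{BB,BDL2}. By Lemma \ref{lem:lin} there is a smooth $f$ with $\mathbb Lf=1-\nu/\MA(\varphi)$. At $\varphi+\theta f$ the supremum in \eqref{eq:almostmin} is then $O(\theta^2)$. As $\cM_{Q,R}(u)\le\cM_{Q,R}(\varphi+\theta f)$, it follows that
\[
\mathcal F(u)\ge\mathcal F(\varphi+\theta f)-O(\theta).
\]
Thus $\int(u-\varphi)\,\mathrm d\nu\ge0$ for every $\nu$. So $u\ge\varphi$, and $d_1(u,\varphi)=\bE(u)-\bE(\varphi)=0$. Coercivity now follows from Lemma \ref{lem:ray}. The last assertion of the theorem is the case $R=\infty$.
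\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:holo}]
If $q$ is holomorphic, then $Q=\pi^*q$ is a Higgs field and $\lambda_i\le C\tr_{\omega_\varphi}\omega_0$. Since $\int\tr_{\omega_\varphi}\omega_0\,\MA(\varphi)=n$, Jensen's inequality shows that $\cM_{Q,\infty}-\cM$ is bounded. So $\cM$ is coercive by Theorem \ref{thm:convex}, and a cscK metric exists by the theorem of Chen and Cheng \cite{CC}.
\end{proof}

\section{K-stability of Higgs pairs}\label{sec:stability}

In this Section $[\omega_0]=2\pi c_1(L)$, and we prove Theorem \ref{thm:main}. Let $M^{\mathrm{an}}$ be the Berkovich space of $M$ over the trivially valued field $\mathbb C$, and let $M^{\mathrm{val}}\subset M^{\mathrm{an}}$ be the set of valuations of $\mathbb C(M)$. The log discrepancy $A$ is lower semicontinuous on $M^{\mathrm{an}}$ and infinite outside $M^{\mathrm{val}}$. For a rational section $S$ of a line bundle, $v(S)$ is computed in a local generator at the centre of $v$, and $|S|$ is the norm in a fixed smooth metric. On $K_M$ we use the metric induced by $g_0$, and on $L$ one with curvature $\omega_0$.

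\subsection{Some results on geodesic rays}

A non-Archimedean potential $\phi$ of finite energy has a Monge--Amp\`ere measure $\mu_\phi$, a Radon probability measure on $M^{\mathrm{an}}$, and energies $\bJ^{\NA}(\phi)$, $\cP^{\NA}(\phi)$. Strong convergence of potentials implies weak convergence of the measures and convergence of the energies \cite{BJ}. A test configuration defines such a potential, with
\[
\mu_\phi=\sum_D\frac{m_D(\mathscr L^n\cdot D)}{L^n}\,\delta_{v_D},\qquad \cM^{\NA}=\int A\,\mathrm d\mu_\phi+\cP^{\NA}(\phi).
\]

For a family $\varphi_t\in\cH$ we write $\MA(\varphi_t)\to\mu$ if the following holds as $t\to\infty$. For any nonzero holomorphic sections $S_1,\dots,S_k$ of line bundles, scaled so that $|S_i|\le1$, the law of $(-t^{-1}\log|S_i|^2)_i$ under $\MA(\varphi_t)$ converges weakly on $[0,\infty]^k$ to the law of $(v(S_i))_i$ under $\mu$. We shall use three known results.

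\begin{enumerate}
\item[(R1)] A smooth, $S^1$-invariant, relatively positive metric on a test configuration $\phi$ defines a ray $\varphi_t\in\cH$, where $e^{-t}$ is the squared modulus of the base coordinate. The slopes at infinity of $\bJ$, $\cP$ and $\Ent$ along it are $\bJ^{\NA}(\phi)$, $\cP^{\NA}(\phi)$ and $\int A\,\mathrm d\mu_\phi$ \cite{BHJ2}. Also $\MA(\varphi_t)\to\mu_\phi$ \cite{Fa}.

\item[(R2)] A geodesic ray $\ell_t$ in $\cE^1$ along which $\cM$ has finite slope is maximal \cite[Theorem 1.2]{Li}. So by \cite{BBJ} it has a finite energy potential $\phi$, which is the decreasing and strong limit of test configurations $\phi_j$, whose rays satisfy
\[
\lim_{j\to\infty}\lim_{t\to\infty}t^{-1}d_1(\ell_t,\varphi^j_t)=0 .
\]
The slopes of $\bJ$ and $\cP$ along $\ell_t$ are $\bJ^{\NA}(\phi)$ and $\cP^{\NA}(\phi)$, and $\int A\,\mathrm d\mu_\phi<\infty$ \cite[Theorems 1.3 and 1.7]{Li}.

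\item[(R3)] Every finite energy potential $\phi$ is a strong limit of test configurations $\phi_j$ such that $\int A\,\mathrm d\mu_{\phi_j}\to\int A\,\mathrm d\mu_\phi$. This is the regularisation conjecture of Boucksom and Jonsson, proved in \cite[Corollary A]{Tr}.
\end{enumerate}

\begin{lemma}\label{lem:hybrid}
In the situation of \textup{(R2)}, if $\varphi_t\in\cH$ and $d_1(\varphi_t,\ell_t)\le1$, then $\MA(\varphi_t)\to\mu_\phi$.
\end{lemma}

\begin{proof}
Let $\chi$ be the maximum of a constant and of finitely many affine functions which are nonincreasing in each variable. By the Stone--Weierstrass theorem, differences of such functions are dense in $C([0,\infty]^k)$. Put $\chi_t=\chi((-t^{-1}\log|S_i|^2)_i)$. Then $t\chi_t$ is $C\omega_0$-plurisubharmonic and of size $O(t)$. So the energy estimates of \cite[Appendix A]{BBJ} give an exponent $\alpha=\alpha(n)>0$ such that
\[
\Big|\int\chi_t\,\big(\MA(u)-\MA(u')\big)\Big|\le C\,\big(d_1(u,u')/t\big)^\alpha
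\]
whenever $d_1(0,u)$ and $d_1(0,u')$ are $O(t)$. Apply this to $\varphi_t$ and $\varphi^j_t$. Let $t\to\infty$ using (R1), and then let $j\to\infty$.
\end{proof}

\subsection{The log discrepancy of a Higgs field}\label{sec:AQ}

By a \emph{logarithmic $k$-form} we mean a product $\dlog f_1\wedge\dots\wedge\dlog f_k$ with $f_i\in\mathbb C(M)^*$. On $M^{\mathrm{val}}$ we have
\begin{equation}\label{eq:A}
A(v)=\sup\{-v(\eta):\eta\text{ a nonzero logarithmic $n$-form}\};
\end{equation}
compare \cite{Te}. Indeed by \cite{JM}, $A(v)$ is the supremum of $v(K_{M'/M}+D)$ over birational models $M'$ with a reduced simple normal crossing divisor $D$ containing the exceptional locus. Any $\eta$ is a section of $K_{M'}+D$ on some such model, and then $-v(\eta)\le v(K_{M'/M}+D)$. On any model, equality holds for an $\eta$ which generates $K_{M'}+D$ at the centre of $v$.

A nonzero rational section $\sigma$ of $L$ defines a rational section of $Z$, independent of $\varphi$, by
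\[
p_\sigma=p_\varphi+\partial\log\big(|\sigma|^2e^{-\varphi}\big).
\]
It satisfies $p_{f\sigma}=p_\sigma+\dlog f$. Note also that $Q$ is algebraic, by GAGA.

\begin{definition}
A \emph{test form} is a nonzero rational section of $2K_M$ of the shape
\[
\beta=(\eta\otimes\eta')\wedge\Lambda^kQ(p_\sigma),
\]
where $0\le k\le n$ and $\eta,\eta'$ are logarithmic $(n-k)$-forms. For $v\in M^{\mathrm{val}}$ we set
\[
A_Q(v)=\tfrac12\sup_\beta\,(-v(\beta)).
\]
\end{definition}

The case $k=0$ and \eqref{eq:A} show that $A_Q\ge A$. We need a second description, which bounds $A_Q$ from above.

A \emph{frame} is a tuple $\ff=(f_1,\dots,f_n;\sigma)$ such that $\eta_\ff=\dlog f_1\wedge\dots\wedge\dlog f_n$ is nonzero. Let $d$ bound the degrees of all the $\Lambda^kQ$, and put $\kappa=n+d/2$. In a frame we can write
\begin{equation}\label{eq:frame}
\Lambda^kQ\Big(p_\sigma+\sum_ay_a\,\dlog f_a\Big)=\sum_{|I|=|J|=k}P_{IJ}(y)\,\dlog f_I\otimes\dlog f_J,
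\end{equation}
where the $P_{IJ}\in\mathbb C(M)[y]$ have degree at most $d$. The nonzero sections $P_{IJ}(y)\,\eta_\ff^2$, for all $k$ and all $y\in\{0,\dots,d\}^n$, are test forms up to sign. Call this finite set $T(\ff)$. By interpolation, each coefficient of $P_{IJ}\,\eta_\ff^2$ is a linear combination of elements of $T(\ff)$ with constant coefficients. Define
\[
\begin{aligned}
a_\ff&=\log|\eta_\ff|^2,&\qquad c_\ff&=\max_{\beta\in T(\ff)}\log|\beta|&\qquad&\text{on }M,\\
a_\ff&=-v(\eta_\ff),&c_\ff&=\tfrac12\max_{\beta\in T(\ff)}(-v(\beta))&&\text{on }M^{\mathrm{val}}.
\end{aligned}
\]

We fix finitely many \emph{basic} frames such that, at each point of $M$, one of them has $f_a$, $\sigma$ and $\eta_\ff$ regular and nonvanishing. For that frame $a_\ff$ and $c_\ff$ are bounded near the point. Likewise, for each valuation $v$, some basic frame has $a_\ff(v)=c_\ff(v)=0$.

\begin{lemma}\label{lem:dual}
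On $\{A<\infty\}$ we have $\kappa A-A_Q=\sup_\ff\,(\kappa a_\ff-c_\ff)\ge0$. In particular $A_Q$ is finite there.
\end{lemma}

\begin{proof}
For $f\in\mathbb C(M)^*$ write $\dlog f=\sum y_a\dlog f_a$. By Cramer's rule $y_a\eta_\ff$ is a logarithmic $n$-form, so $-v(y_a)\le(A-a_\ff)(v)$ by \eqref{eq:A}. By \eqref{eq:frame}, every test form is a polynomial of degree at most $d+2n$ in such functions $y_a$, with coefficients in the linear span of $T(\ff)$. Hence
\[
A_Q\le c_\ff+\kappa(A-a_\ff),
\]
which is one inequality. The other follows from $c_\ff\le A_Q$ and $\sup_\ff a_\ff=A$. The basic frames show that the supremum is nonnegative.
\end{proof}

\subsection{Asymptotics of the Higgs term}

We first prove an analogue of Nevanlinna's lemma on the logarithmic derivative. Fix finitely many rational functions $f$ and rational sections $\sigma$ of $L$. Let $\Gamma_\varphi$ be the pointwise maximum of $1$ and of the norms $|\dlog f|_{g_\varphi}$ and $|p_\sigma-p_\varphi|_{g_\varphi}$.

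\begin{lemma}\label{lem:logder}
There is a constant $C$ such that $\int\log\Gamma_\varphi\,\MA(\varphi)\le C\log(2+\Ent(\varphi))$ for all $\varphi\in\cH$.
\end{lemma}

\begin{proof}
Normalise $\sup\varphi=0$. Each of the forms in question is a difference of two forms $\partial u$, where $u=\log|S|^2-k\varphi$ and $S\in H^0(M,kL)$. Choose a function $\chi$ with $0\le\chi'\le1$ and $\chi''(x)=1/(\pi(1+x^2))$. The current $k\omega_\varphi+\ddb\chi(u)$ is positive, and dominates $\chi''(u)\,\I\partial u\wedge\bar\partial u$ where $S\ne0$. Pairing it with $\omega_\varphi^{n-1}$ gives
\[
\int\frac{|\partial u|^2_{g_\varphi}}{1+u^2}\,\MA(\varphi)\le\pi kn .
\]
By Jensen's inequality,
\[
\int\log\big(1+|\partial u|^2_{g_\varphi}\big)\MA(\varphi)\le\log(1+\pi kn)+2\log\Big(1+\int|u|\MA(\varphi)\Big).
\]
Finally $\int e^{\alpha|u|}\MA(0)\le C$ for some $\alpha>0$ independent of $\varphi$, by \cite{Ti}. Another use of Jensen's inequality gives $\alpha\int|u|\MA(\varphi)\le\Ent(\varphi)+\log C$.
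\end{proof}

Put $\Psi_\varphi=F_\varphi+\log N(p_\varphi,g_\varphi)$. By \eqref{eq:rhoN}, for finite $R$ we have
\begin{equation}\label{eq:MPsi}
\cM_{Q,R}(\varphi)=\int\Psi_\varphi\MA(\varphi)+\cP(\varphi)+O(1).
\end{equation}

\begin{lemma}\label{lem:pointwise}
Let $\beta$ be a test form and $\ff$ a frame, and form $\Gamma_\varphi$ from the functions and sections occurring in them. There is a constant $C$ such that, for all $\varphi\in\cH$, almost everywhere on $M$,
\begin{align*}
\Psi_\varphi&\ge\log|\beta|-C\log\Gamma_\varphi-C,\\
\kappa F_\varphi-\Psi_\varphi&\ge\kappa a_\ff-c_\ff-C\log\Gamma_\varphi-C.
\end{align*}
\end{lemma}

\begin{proof}
We drop the subscript $\varphi$ from $F,\Gamma,\Psi$ and $g$. Taylor's formula at $p_\varphi$ gives $|\Lambda^kQ(p_\sigma)|_g\le C\Gamma^dN$. Hence
\[
|\beta|=e^{F}|\beta|_g\le C\,\Gamma^{d+2n}e^FN,
\]
which is the first inequality.

For the second, let $W=\Gamma^n/|\eta_\ff|_g$. By Hadamard's inequality $W\ge1$, and
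\[
\log W=n\log\Gamma+\tfrac12(F-a_\ff).
\]
The vector fields $e_a$ dual to the $\dlog f_a$ have $|e_a|_g\le W/\Gamma$. So the coordinates $y_a=\langle p_\varphi-p_\sigma,e_a\rangle$ of $p_\varphi$ satisfy $|y_a|\le W$. Differentiating \eqref{eq:frame} with $\partial_p=\sum e_a\,\partial/\partial y_a$ gives
\[
N\le C\,W^d\,\Gamma^{2n}\,e^{c_\ff-a_\ff}\le C\,W^{2\kappa-2}\,\Gamma^{2n}\,e^{c_\ff-a_\ff}.
\]
Thus $\Psi\le c_\ff+\kappa(F-a_\ff)+C\log\Gamma+C$.
\end{proof}

\begin{proposition}\label{prop:slope}
Let $\mu$ be a Radon probability measure on $M^{\mathrm{an}}$ with $\int A\,\mathrm d\mu<\infty$.
\begin{enumerate}
\item[(1)] Suppose that $\varphi_t\in\cH$, that $\Ent(\varphi_t)=O(t)$ and that $\MA(\varphi_t)\to\mu$. Then
\[
\liminf_{t\to\infty}\frac1t\int\Psi_{\varphi_t}\MA(\varphi_t)\ge\int A_Q\,\mathrm d\mu .
\]
If also $t^{-1}\Ent(\varphi_t)\to\int A\,\mathrm d\mu$, then the limit exists and equality holds.
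\item[(2)] If probability measures $\mu_j$ converge weakly to $\mu$ and $\int A\,\mathrm d\mu_j\to\int A\,\mathrm d\mu$, then $\int A_Q\,\mathrm d\mu_j\to\int A_Q\,\mathrm d\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H_1$ be a finite maximum of functions $\log|\beta|$, including those with $\beta=\eta_\ff^2$ for the basic frames. Let $H_2$ be a finite maximum of functions $\kappa a_\ff-c_\ff$, again including the basic frames. Each $H_i$ is bounded below on $M$, and is a continuous, positively homogeneous function of finitely many quantities $\log|S|^2$. Replacing these by $-v(S)$ defines a continuous nonnegative function on $M^{\mathrm{val}}$, still denoted by $H_i$.

The measure $\mu$ is carried by $M^{\mathrm{val}}$, where all the $v(S)$ are finite. So Fatou's lemma for weak convergence gives
\[
\liminf_{t\to\infty}\frac1t\int H_i\MA(\varphi_t)\ge\int H_i\,\mathrm d\mu .
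\]
On $\{A<\infty\}$ the functions $H_1$ form a directed family with supremum $A_Q$. By Lemma \ref{lem:dual}, the functions $H_2$ form one with supremum $\kappa A-A_Q$. Since $\mu$ is Radon and is carried by the union of the compact sets $\{A\le k\}$, these suprema commute with integration.

By Lemma \ref{lem:logder}, the error terms in Lemma \ref{lem:pointwise} have integral $O(\log t)$. We conclude that
\begin{align*}
\liminf_{t\to\infty}\frac1t\int\Psi_{\varphi_t}\MA(\varphi_t)&\ge\int A_Q\,\mathrm d\mu,\\
\liminf_{t\to\infty}\frac1t\Big(\kappa\Ent(\varphi_t)-\int\Psi_{\varphi_t}\MA(\varphi_t)\Big)&\ge\int(\kappa A-A_Q)\,\mathrm d\mu .
\end{align*}
These two inequalities prove (1).

In the situation of (2), the same argument gives $\liminf\int H_i\,\mathrm d\mu_j\ge\int H_i\,\mathrm d\mu$. So the integrals of $A_Q$ and of $\kappa A-A_Q$ are both lower semicontinuous along the sequence. Their sum converges to $\kappa\int A\,\mathrm d\mu$, which proves (2).
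\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The equivalence of (ii) and (iii) is Lemma \ref{lem:ray}. For a potential $\phi$ with $\int A\,\mathrm d\mu_\phi<\infty$ put
\[
\cM_Q^{\NA}(\phi)=\int A_Q\,\mathrm d\mu_\phi+\cP^{\NA}(\phi).
\]
For test configurations this agrees with \eqref{eq:MNA}. By (R1), \eqref{eq:MPsi} and Proposition \ref{prop:slope}(1), the ray of a test configuration $\phi$ satisfies
\begin{equation}\label{eq:slope}
\lim_{t\to\infty}t^{-1}\cM_{Q,R}(\varphi_t)=\cM_Q^{\NA}(\phi).
\end{equation}
Hence (ii) implies (i).

Assume (i), with constant $\delta$. By (R3) and Proposition \ref{prop:slope}(2), the inequality $\cM_Q^{\NA}\ge\delta\bJ^{\NA}$ extends to all $\phi$ with $\int A\,\mathrm d\mu_\phi<\infty$. Suppose that (ii) fails. Lemma \ref{lem:ray} gives a unit speed ray $\ell_t$ in $\cE_0^1$, starting at $0$, on which $\cM\le\cM_{Q,R}\le C$. Let $\phi$ be its potential, given by (R2). Then $\bJ^{\NA}(\phi)>0$, because $\bJ(\ell_t)\ge C^{-1}t-C$.

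By the definition of the extension to $\cE^1$, there are $\varphi_t\in\cH$ with
\[
d_1(\varphi_t,\ell_t)\le1,\qquad|\cP(\varphi_t)-\cP(\ell_t)|\le1,\qquad\cM_{Q,R}(\varphi_t)\le C+1 .
\]
Thus $\Ent(\varphi_t)=O(t)$, and $\MA(\varphi_t)\to\mu_\phi$ by Lemma \ref{lem:hybrid}. Proposition \ref{prop:slope}(1) now gives
\[
0\ge\liminf_{t\to\infty}t^{-1}\cM_{Q,R}(\varphi_t)\ge\cM_Q^{\NA}(\phi)\ge\delta\bJ^{\NA}(\phi)>0 .
\]
This contradiction proves (ii).

Finally, any solution lies in $\cH_{R'}$ for some finite $R'$. By Theorem \ref{thm:convex}, $\cM_{Q,R'}$ is then bounded below, and it is coercive if the solution is irreducible. By \eqref{eq:slope} we get $\cM_Q^{\NA}\ge0$ in the first case, and (i) in the second. \qed

\section{Stable pairs on a ruled surface}\label{sec:ruled}

In this Section we prove Theorem \ref{thm:ruled}, using the momentum construction \cite{HS} as in \cite[Section 6]{SS1}.

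\subsection{Reduction to an ordinary differential equation}

Let $g_\Sigma$ have scalar curvature $-1$. Let $z$ be a coordinate on $\Sigma$ and $\zeta$ the induced fibre coordinate on $T\Sigma$, and put $x=\log(g_\Sigma|\zeta|^2)$. Up to scale, each K\"ahler class on $M=\mathbb P(\mathcal O\oplus T\Sigma)$ contains metrics
\[
\omega=\omega_\Sigma+\ddb f(x),
\]
where $\tau=f'(x)$ ranges over $(0,m)$ and $m>0$ is determined by the class. These metrics correspond to the smooth functions $U(\tau)=(1+\tau)f''(x)$ on $[0,m]$ which satisfy
\begin{equation}\label{eq:bc}
U>0\text{ on }(0,m),\qquad U(0)=U(m)=0,\qquad U'(0)=1,\qquad U'(m)=-(1+m).
\end{equation}
Their scalar curvature is $s=-(1+U'')/(1+\tau)$, with average $\hat s=4/(m(m+2))$. The volume form pushes forward to a multiple of $(1+\tau)\,\mathrm d\tau$.

Consider the function $y=\tau+\langle p-p_\omega,\zeta\partial_\zeta\rangle$ on $Z$, where $p_\omega$ is the section defined by $\omega$. In the trivialisation given by the local potential $\log g_\Sigma+f(x)$ it equals $\zeta p_\zeta$, so it is holomorphic. The form $\mathrm dz/\zeta$ is independent of the coordinate, and $y\,\mathrm dz/\zeta=p_\zeta\,\mathrm dz$ is holomorphic on all of $Z$. For a function $P$ holomorphic near $[0,m]$ set
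\[
Q=P(y)\,\big(y\,\mathrm dz/\zeta\big)^2 .
\]
This satisfies \eqref{eq:complex}, since its only component $Q_{zz}$ does not involve $p_z$. It is a Higgs field when $P$ is a polynomial. The tensor $q$ has rank at most one, with singular value
\begin{equation}\label{eq:lambda}
\lambda=|P(\tau)|\,\tau^2e^{-x}/(1+\tau).
\end{equation}

On the universal cover, $\mathrm{PSL}_2(\mathbb R)$ preserves $\omega$ and $q$ and is transitive on the level sets of $\tau$. So $G$ is a function of $\tau$. Adding $\varepsilon u(\tau)$ to the potential changes $x$, as a function of $\tau$, by $-\varepsilon u'(\tau)$ to first order. It therefore changes $r(\lambda)$ by $\varepsilon\,b(\lambda)u'$, and so
\begin{equation}\label{eq:G}
(1+\tau)\,G=(1+\tau)(\hat s-s)-\big((1+\tau)\,b(\lambda)\big)' .
\end{equation}
Hence $G=0$ as soon as
\begin{equation}\label{eq:ODE}
U'=1-\tau-\hat s\,\big(\tau+\tau^2/2\big)+(1+\tau)\,b(\lambda).
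\end{equation}

\subsection{Proof of Theorem \ref{thm:ruled}}

We first prescribe $\lambda$, and define $U$ by \eqref{eq:ODE} and $U(0)=0$. For a constant function $\lambda=\lambda_0$, the condition $U(m)=0$ reads
\[
b(\lambda_0)=\frac{m(3m+4)}{3(m+2)^2},
\]
which determines $\lambda_0\in(0,1)$. The derivative of the resulting function $U_\infty$ is a concave quadratic, positive at $0$ and negative at $m$. So $U_\infty>0$ on $(0,m)$.

Now take
\[
\lambda=c_k\big(1-(2\tau/m-1)^{2k}\big).
\]
For large $k$ we can choose $c_k\to\lambda_0$ so that the corresponding function $U_k$ vanishes at $m$. Since $\lambda$ vanishes at both endpoints, $U_k$ has the derivatives required in \eqref{eq:bc}. We have $U_k\to U_\infty$ uniformly. Moreover $U_k'>0$ on a fixed neighbourhood of $0$ and $U_k'<0$ on a fixed neighbourhood of $m$, because $b(\lambda)$ is nonnegative and bounded away from $1$. So \eqref{eq:bc} holds for large $k$, and we fix such a $k$.

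The function $U_k$ is real analytic on $[0,m]$, and $\mathrm dx/\mathrm d\tau=(1+\tau)/U_k$. Hence $e^x$ is $\tau/(m-\tau)$ times a positive analytic function. It follows that
\[
P_0=\lambda\,(1+\tau)\,e^x/\tau^2
\]
is holomorphic near $[0,m]$. By \eqref{eq:lambda} and \eqref{eq:ODE}, we have a solution for $P=P_0$. By \eqref{eq:G},
\[
\int_0^m\tau\,(s-\hat s)(1+\tau)\,\mathrm d\tau=\int_0^m(1+\tau)\,b(\lambda)\,\mathrm d\tau>0,
\]
so the Futaki invariant of the class is nonzero.

This solution is irreducible. The holomorphic vector fields on $M$ form the solvable algebra $\mathbb C\,\zeta\partial_\zeta\oplus H^0(\Sigma,K_\Sigma)\,\zeta^2\partial_\zeta$. The Killing fields therefore form an abelian subalgebra, which contains the rotation of the fibres. The centraliser of the rotation is $\mathbb C\,\zeta\partial_\zeta$, so every Killing field is a real multiple of it. But $q\ne0$ has weight $-2$ under the rotation.

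It remains to replace $P_0$ by a polynomial. By Runge's theorem, $P_0$ is a uniform limit of polynomials on a neighbourhood of $[0,m]$. Consider $(\varphi,P)\mapsto G\MA(\varphi)$, for $\varphi\in C^{4,\alpha}/\mathbb R$ and $P$ bounded and holomorphic on that neighbourhood, with values in the $C^\alpha$ forms of top degree and total mass zero. By Lemma \ref{lem:lin}, its derivative in $\varphi$ at our solution is an isomorphism. The implicit function theorem gives a solution for every polynomial $P$ close enough to $P_0$. It is smooth by elliptic regularity, and it is irreducible because the linearisation remains invertible. \qed

\end{document}
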